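\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\join}{\star}
\newcommand{\Map}{\operatorname{Map}}

\title{The Blakers-Massey Theorem for the \\ Goodwillie Tower without Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

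\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Blakers-Massey theorem for the Goodwillie tower, due to Anel, Biedermann, Finster and Joyal. We observe that an $(m+n+1)$-excisive functor is naturally a fiber product of its $m$-excisive and $n$-excisive approximations. Subdividing this cartesian square yields the theorem and its dual at the same time. The only result of the calculus that we assume is Goodwillie's construction of $P_n$. No topos theory is involved, and the target may be any differentiable $\infty$-category with pushouts.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Goodwillie \cite{G03} associates to a functor $F$ a tower of $n$-excisive approximations $P_nF$. The maps inverted by $P_n$, called \emph{$P_n$-equivalences}, behave in many ways like highly connected maps of spaces. In particular, Anel, Biedermann, Finster and Joyal showed in \cite[Theorems 3.4.1 and 3.4.2]{ABFJ18} that they satisfy a form of homotopy excision. Their results concern a commutative square
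\[
\begin{tikzcd}
F \ar[r] \ar[d] & H \ar[d] \\
G \ar[r] & K
\end{tikzcd}
\]
of space-valued functors on a small $\infty$-category with finite colimits and a terminal object.

\medskip\noindent
{\bf Theorem~\ref{thm:bm}}
If the square is a pushout, $F\to G$ is a $P_m$-equivalence and $F\to H$ is a $P_n$-equivalence, then $F\to G\times_KH$ is a $P_{m+n+1}$-equivalence.

\medskip\noindent
{\bf Theorem~\ref{thm:dual}}
If the square is a pullback, $H\to K$ is a $P_m$-equivalence and $G\to K$ is a $P_n$-equivalence, then $G\sqcup_FH\to K$ is a $P_{m+n+1}$-equivalence.

\medskip
The original proof has two parts. A theory of fiberwise orthogonality is developed in order to show that the pushout product of a $P_m$-equivalence and a $P_n$-equivalence is a $P_{m+n+1}$-equivalence. This estimate is then fed into the Blakers-Massey theorem for modalities in an $\infty$-topos, which is the subject of a separate article \cite{ABFJ20}. Both parts have since been revisited. The first was absorbed into the theory of products of left exact localizations \cite{ABFJ23}, and W\"arn \cite{W24} rederived the second from his zigzag construction, which relies on descent for pushouts. The recent treatment in \cite[Section 7.4]{ABFJ26} still combines a pushout product estimate with the theorem of \cite{ABFJ20}.

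The proof given here needs neither part. We run Goodwillie's construction separately on the two legs of the trivial pushout $X=X\sqcup_XX$. This produces a left exact functor $Q$ such that
\[ E=P_mE\times_{QE}P_nE \]
for every $(m+n+1)$-excisive functor $E$ (Proposition~\ref{prop:fracture}). The rest is formal. For a span $G\leftarrow F\to H$ of $(m+n+1)$-excisive functors as in Theorem~\ref{thm:bm}, we cut the cartesian square just obtained for $F$ into four cartesian squares. One of the four is the pushout of the span among $(m+n+1)$-excisive functors. That pushout is thus given by a finite \emph{limit},
\[ P_{m+n+1}(G\sqcup_FH)=P_mH\times_{QH}QF\times_{QG}P_nG, \]
and both theorems follow. The pushout product estimate comes out at the end, as Corollary~\ref{cor:pp}. Since we use neither descent nor the stability of pushouts under base change, the target need not be an $\infty$-topos. It may be, for instance, the category of algebras over an operad in spectra.

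From now on ``category'' means $\infty$-category, with limits, colimits and isomorphisms understood accordingly. An equality sign denotes a canonical isomorphism.

Let us close by placing the argument among its antecedents. For $n=0$, the existence of a cartesian square like that of Proposition~\ref{prop:fracture} is essentially Goodwillie's delooping lemma \cite[Lemma 2.2]{G03}; see also \cite[Section 6.1.2]{HA}. We reprove it rather than use it. Approximating one variable at a time, and gluing joins along a common source, are devices found in \cite{G03}. The number $m+n+1$ arises for the same reason as in \cite{ABFJ18}: strongly cocartesian cubes of dimensions $m+1$ and $n+1$ combine into one of dimension $m+n+2$. The formal step is modeled on the fact that a pointed category with finite limits and invertible loop functor is stable \cite[Section 1.4.2]{HA}, and it ends with the usual recognition argument for a reflection \cite[Proposition 5.2.7.4]{HTT}. The case $G=H=1$, $m=n$ of Theorem~\ref{thm:bm} goes back to Arone, Dwyer and Lesh \cite[Theorem 4.2]{ADL08}. Our method depends on the cubes defining $P_n$, so it does not recover the results of \cite{ABFJ20} for other modalities.

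\section{Prerequisites}

Throughout, $\cC$ is a small category with finite colimits and a terminal object $1$. The target $\cD$ has pushouts and is \emph{differentiable}: it has finite limits and sequential colimits, and these commute with each other. Spaces, pointed spaces, all topoi and all compactly generated categories are examples. We write $[\cC,\cD]$ for the functor category.

\subsection{Cubes, gaps and cogaps}

Let $\cP(k)$ be the poset of subsets of $\{1,\dots,k\}$ and $\cP_0(k)$ the poset of non-empty ones. A \emph{$k$-cube} is a diagram $\cY$ indexed by $\cP(k)$. It is \emph{cartesian} if its \emph{gap map} $\cY(\emptyset)\to\lim_{\cP_0(k)}\cY$ is invertible, and \emph{strongly cocartesian} if its two-dimensional faces are pushouts. A strongly cocartesian cube is the left Kan extension of its restriction to the subsets with at most one element. The \emph{cogap map} of a square is the map from the pushout of its initial span to its last vertex.

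\begin{lemma}\label{lem:cube}
Let $\cY$ be a cartesian cube indexed by $\cP(m+n+2)=\cP(m+1)\times\cP(n+1)$. Then the following square is cartesian:
\begin{equation}\label{eq:cube}
\begin{tikzcd}
\cY(\emptyset,\emptyset) \ar[r] \ar[d] & \lim_{V\neq\emptyset}\cY(\emptyset,V) \ar[d] \\
\lim_{U\neq\emptyset}\cY(U,\emptyset) \ar[r] & \lim_{U\neq\emptyset,\,V\neq\emptyset}\cY(U,V).
\end{tikzcd}
\end{equation}
\end{lemma}

\begin{proof}
The poset $\cP_0(m+n+2)$ is the union of the upward closed subsets $\{U\neq\emptyset\}$ and $\{V\neq\emptyset\}$. Its nerve is the union of their nerves, so the limit over it is the fiber product of the limits over these two subsets, taken over the limit over their intersection. Since $\emptyset$ is initial in $\cP(n+1)$ and in $\cP(m+1)$, these three limits are the ones displayed. The square and the cube therefore have the same gap map.
\end{proof}

\subsection{Excisive approximation}
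\label{sec:approx}

Let $k\geq0$. A functor $E:\cC\to\cD$ is \emph{$k$-excisive} if $E\circ\cX$ is cartesian for every strongly cocartesian $(k+1)$-cube $\cX$. These functors form a full subcategory $[\cC,\cD]^{(k)}$.

For $X\in\cC$, let $U\mapsto X\join U$ be the strongly cocartesian cube with value $X$ at $\emptyset$ and value $1$ at each singleton. Put
\[ T_kE(X)=\lim_{U\in\cP_0(k+1)}E(X\join U), \]
let $t_kE:E\to T_kE$ be the gap map, and let $P_kE$ be the colimit of the sequence of maps $t_k(T_k^aE):T_k^aE\to T_k^{a+1}E$ for $a\geq0$.

\begin{theorem}[Goodwillie {\cite[Theorem 1.8]{G03}}; in this generality {\cite[Theorem 6.1.1.10]{HA}}]
The functor $P_k$ takes values in $[\cC,\cD]^{(k)}$, and the maps $E\to P_kE$ exhibit it as a left adjoint to the inclusion. It preserves finite limits.
\end{theorem}

We will use the following standard facts.
\begin{enumerate}
\item[(a)] The $k$-excisive functors are closed under finite limits and sequential colimits, since cartesian cubes in $\cD$ are. They are also closed under precomposition with functors that preserve pushouts.

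\item[(b)] The $P_k$-equivalences satisfy two-out-of-three. They are closed under base change and finite limits because $P_k$ is left exact, and under cobase change and sequential colimits because it is a left adjoint.

\item[(c)] If $k\leq N$, then a $k$-excisive functor is $N$-excisive, because a map between cartesian cubes is a cartesian cube of one dimension higher. Hence $E\to P_NE$ is a $P_k$-equivalence, and $P_N$ preserves $P_k$-equivalences.

\item[(d)] If $\phi:\cC\to\cC$ preserves pushouts and the terminal object, then precomposition with $\phi$ preserves $P_k$-equivalences. Indeed, $\phi(X\join U)=\phi(X)\join U$, since both cubes are strongly cocartesian and they agree for $|U|\leq1$. So $T_k(E\circ\phi)=(T_kE)\circ\phi$, compatibly with $t_k$, and therefore $P_k(E\circ\phi)=(P_kE)\circ\phi$.
\end{enumerate}

\section{Pushouts of Excisive Functors}

Fix $m,n\geq0$ and put $N=m+n+1$. We abbreviate $[\cC,\cD]^{(N)}$ to $\cE$.

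\subsection{The fracture square}

\begin{definition}
An \emph{$(m,n)$-square} is a commutative square of functors whose vertical maps are $P_m$-equivalences and whose horizontal maps are $P_n$-equivalences.
\end{definition}

\begin{proposition}\label{prop:fracture}
There is a functor $Q:\cE\to\cE$ preserving finite limits, together with a cartesian $(m,n)$-square
\begin{equation}\label{eq:fracture}
\begin{tikzcd}
E \ar[r] \ar[d] & P_nE \ar[d] \\
P_mE \ar[r] & QE
\end{tikzcd}
\end{equation}
natural in $E\in\cE$.
\end{proposition}

\begin{proof}
\emph{Construction.} For a list $\bU=(U_1,\dots,U_a)$ of finite sets, write
\[ X\join\bU=(\cdots((X\join U_a)\join U_{a-1})\cdots)\join U_1. \]
For $\bU\in\cP(m+1)^a$ and $\bV\in\cP(n+1)^b$, put
\[ \phi_{\bU,\bV}(X)=(X\join\bU)\sqcup_X(X\join\bV). \]
The functors $-\join\bU$ and $\phi_{\bU,\bV}$ are built from the identity and the constant functor $1$ by pushouts and composition. Hence they preserve pushouts and the terminal object. For $E\in\cE$ define
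\[ T^{a,b}E=\lim_{\bU\in\cP_0(m+1)^a,\ \bV\in\cP_0(n+1)^b}E\circ\phi_{\bU,\bV}. \]
Write $\bU U$ for the list $(U_1,\dots,U_a,U)$, and consider the $(N+1)$-cube
\[
\cX(U,V)=\phi_{\bU U,\bV V}(X)=\big((X\join U)\join\bU\big)\sqcup_X\big((X\join V)\join\bV\big).
\]
Form the square \eqref{eq:cube} for $\cY=E\circ\cX$ and take the limit over $\bU$ and $\bV$ as above. Since $X\join\emptyset=X$, the result is a square
\begin{equation}\label{eq:cell}
\begin{tikzcd}
T^{a,b}E \ar[r] \ar[d] & T^{a,b+1}E \ar[d] \\
T^{a+1,b}E \ar[r] & T^{a+1,b+1}E.
\end{tikzcd}
\end{equation}
Adjacent squares share their edges, so together they form a diagram indexed by $\mathbb N\times\mathbb N$, natural in $E$. Its two axes are the sequences $T^{a,0}E=T_m^aE$ and $T^{0,b}E=T_n^bE$ that define $P_mE$ and $P_nE$. We set $QE=\colim_aT^{a,a}E$, and define \eqref{eq:fracture} as the colimit over $a$ of the squares
\begin{equation}\label{eq:block}
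\begin{tikzcd}
T^{0,0}E \ar[r] \ar[d] & T^{0,a}E \ar[d] \\
T^{a,0}E \ar[r] & T^{a,a}E.
\end{tikzcd}
\end{equation}
The functor $Q$ takes values in $\cE$ by (a). It preserves finite limits because $\cD$ is differentiable.

\emph{The square is cartesian.} The cube $\cX$ is the pushout of three cubes in the variables $(U,V)$, namely $(X\join U)\join\bU$, the constant cube $X$, and $(X\join V)\join\bV$. Each is strongly cocartesian, because joins preserve pushouts and a square with two parallel identity edges is a pushout. So $\cX$ is strongly cocartesian, and $E\circ\cX$ is cartesian. By Lemma~\ref{lem:cube}, the squares \eqref{eq:cell} are limits of cartesian squares and hence cartesian. The squares \eqref{eq:block} are then cartesian by pasting, and so is their sequential colimit.

\emph{It is an $(m,n)$-square.} By symmetry and (b), it is enough to show that each map $T^{a,b}E\to T^{a+1,b}E$ is a $P_m$-equivalence. The functors $T^{a,b}$ preserve $P_m$-equivalences by (d) and (b), so we may replace $E$ by $P_mE$. The map in question is a limit of gap maps of cubes $E\circ\cX(-,\emptyset)$. These are now invertible, since $E$ is $m$-excisive and $\cX(-,\emptyset)$ is a strongly cocartesian $(m+1)$-cube.
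\end{proof}

\begin{example}
For $m=n=0$ we get $QE(X)=E(1\sqcup_X1)=E(\Sigma X)$. The proposition then says that a $1$-excisive functor satisfies $E(X)=E(1)\times_{E(\Sigma X)}E(1)$.
\end{example}

\subsection{Pushouts as finite limits}

An \emph{$(m,n)$-span} is a diagram $S=(G\xleftarrow{f}F\xrightarrow{g}H)$ in $\cE$ such that $P_mf$ and $P_ng$ are invertible. These form a full subcategory of the category of spans, containing the constant span $cK$ for every $K\in\cE$. We identify a commutative square having initial span $S$ and last vertex $K$ with a map $S\to cK$. The map $f$ is always drawn vertically.

\begin{construction}
Let $S$ be an $(m,n)$-span. Naturality with respect to $f$ factors the map $P_nF\to QF$ through $QF\times_{QG}P_nG$. Naturality with respect to $g$ factors $P_mF\to QF$ through $P_mH\times_{QH}QF$. Taking pullbacks subdivides the cartesian square \eqref{eq:fracture} for $F$ into four cartesian squares:
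\begin{equation}\label{eq:grid}
\begin{tikzcd}
F \ar[r] \ar[d] & P_mH\times_{QH}P_nF \ar[r] \ar[d] & P_nF \ar[d,"\beta"] \\
P_mF\times_{QG}P_nG \ar[r] \ar[d] & \Psi S \ar[r] \ar[d] & QF\times_{QG}P_nG \ar[d] \\
P_mF \ar[r,"\alpha"'] & P_mH\times_{QH}QF \ar[r] & QF.
\end{tikzcd}
\end{equation}
The object in the center is
\[ \Psi S=P_mH\times_{QH}QF\times_{QG}P_nG. \]
By naturality of \eqref{eq:fracture}, the map $f$ is the composite
\[
F=P_mF\times_{QF}P_nF\longrightarrow P_mF\times_{QG}P_nG\longrightarrow P_mG\times_{QG}P_nG=G.
\]
The first arrow is the one in \eqref{eq:grid}, and the second is invertible because $P_mf$ is. In the same way, the invertibility of $P_ng$ identifies $F\to P_mH\times_{QH}P_nF$ with $g$. Thus the initial span of the upper left square of \eqref{eq:grid} is $S$, and this square is a map
\[ \eta_S:S\longrightarrow c\Psi S. \]
Every step is functorial in $S$, so $\Psi$ is a functor from $(m,n)$-spans to $\cE$ and $\eta$ is a natural transformation.
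\end{construction}

\begin{lemma}\label{lem:psi}
Let $S$ be an $(m,n)$-span and let $K\in\cE$.
\begin{enumerate}
\item[\emph{(1)}] The square $\eta_S$ is a cartesian $(m,n)$-square.
\item[\emph{(2)}] The map $\eta_{cK}$ is invertible. In particular, $\Psi c$ is isomorphic to the identity of $\cE$.
\item[\emph{(3)}] If $v:S\to cK$ is a cartesian $(m,n)$-square, then $\Psi(v)$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). The square is cartesian by construction. In the right column of \eqref{eq:grid}, the composite is $P_nF\to QF$ and the lower map is a base change of $P_nG\to QG$. Both are $P_m$-equivalences by Proposition~\ref{prop:fracture}. Hence so is $\beta$, and so are the vertical maps of $\eta_S$, which are base changes of $\beta$. Symmetrically, $\alpha$ and the horizontal maps of $\eta_S$ are $P_n$-equivalences.

(2). For a constant span, $\alpha$ and $\beta$ are invertible, and so are their base changes.

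(3). The object $\Psi S$ is the pullback of $QF\to QH\times QG$ to $P_mH\times P_nG$. Likewise, $\Psi cK$ is the pullback of the diagonal $QK\to QK\times QK$ to $P_mK\times P_nK$. Since $Q$ preserves the cartesian square $v$, the map $QF\to QH\times QG$ is itself a base change of this diagonal. By pasting, $\Psi(v)$ is a base change of
\[ P_mH\times P_nG\longrightarrow P_mK\times P_nK. \]
This map is invertible because $v$ is an $(m,n)$-square.
\end{proof}

\begin{theorem}\label{thm:bicartesian}
An $(m,n)$-square in $\cE=[\cC,\cD]^{(m+n+1)}$ is a pushout in $\cE$ if and only if it is a pullback.
\end{theorem}

\begin{proof}
We first show that $\eta_S$ is a pushout in $\cE$. For $K\in\cE$, consider the maps
\[
\Map(\Psi S,K)\xrightarrow{\ \rho\ }\Map(S,cK)\xrightarrow{\ \Psi\ }\Map(\Psi S,\Psi cK)\xrightarrow{\ \rho\ }\Map(S,c\Psi cK),
\]
where $\rho(u)=c(u)\circ\eta_S$. The first two compose to $u\mapsto\Psi c(u)\circ\Psi(\eta_S)$. This composite is invertible by Lemma~\ref{lem:psi}: the functor $\Psi c$ is an equivalence by (2), and $\Psi(\eta_S)$ is invertible by (1) and (3). By naturality of $\eta$, the last two compose to $v\mapsto\eta_{cK}\circ v$, which is invertible by (2). The middle map thus has a left and a right inverse, so all three maps are invertible. For the first one, this is the universal property of a pushout.

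Now let $v:S\to cK$ be any $(m,n)$-square in $\cE$. Write $v=c(u)\circ\eta_S$ with $u:\Psi S\to K$, so that $v$ is a pushout exactly when $u$ is invertible. If $u$ is invertible, then $v$ is cartesian because $\eta_S$ is. Conversely, if $v$ is cartesian, then $\Psi(v)=\Psi c(u)\circ\Psi(\eta_S)$ is invertible by Lemma~\ref{lem:psi}(3). Hence $\Psi c(u)$ is invertible, and so is $u$.
\end{proof}

\subsection{The Blakers-Massey Theorem for the Goodwillie Tower}

Consider a commutative square in $[\cC,\cD]$:
\begin{equation}\label{eq:square}
\begin{tikzcd}
F \ar[r] \ar[d] & H \ar[d] \\
G \ar[r] & K.
\end{tikzcd}
\end{equation}

\begin{theorem}[Blakers-Massey theorem]\label{thm:bm}
If \eqref{eq:square} is a pushout, $F\to G$ is a $P_m$-equivalence and $F\to H$ is a $P_n$-equivalence, then the gap map $F\to G\times_KH$ is a $P_{m+n+1}$-equivalence.
\end{theorem}

\begin{proof}
The square is an $(m,n)$-square by (b), and so is its image under $P_N$ by (c). This image is a pushout in $\cE$, since $P_N$ is a left adjoint. By Theorem~\ref{thm:bicartesian} it is a pullback. As $P_N$ preserves pullbacks, it inverts the gap map.
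\end{proof}

\begin{theorem}[Dual Blakers-Massey theorem]\label{thm:dual}
If \eqref{eq:square} is a pullback, $H\to K$ is a $P_m$-equivalence and $G\to K$ is a $P_n$-equivalence, then the cogap map $G\sqcup_FH\to K$ is a $P_{m+n+1}$-equivalence.
\end{theorem}

\begin{proof}
By (b), (c) and left exactness, the image of the square under $P_N$ is a cartesian $(m,n)$-square. By Theorem~\ref{thm:bicartesian} it is a pushout in $\cE$. As $P_N:[\cC,\cD]\to\cE$ preserves pushouts, it inverts the cogap map.
\end{proof}

\subsection{Pushout products and deloopings}

The estimate on which the original proof rests, \cite[Theorem 3.3.4(4)]{ABFJ18}, is now a special case.

\begin{cor}\label{cor:pp}
If $A\to B$ is a $P_m$-equivalence and $A'\to B'$ is a $P_n$-equivalence, then their pushout product
\[ (B\times A')\sqcup_{A\times A'}(A\times B')\longrightarrow B\times B' \]
is a $P_{m+n+1}$-equivalence.
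\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:dual} to the pullback of the $P_m$-equivalence $A\times B'\to B\times B'$ and the $P_n$-equivalence $B\times A'\to B\times B'$.
\end{proof}

We also obtain Goodwillie's delooping lemma \cite[Lemma 2.2]{G03}, with an explicit model for the square of \cite[Theorem 3.5.2]{ABFJ18}.

\begin{cor}
For every functor $F$ and every $k\geq1$ there is a natural cartesian square
\[
\begin{tikzcd}
P_kF \ar[r] \ar[d] & P_0F \ar[d] \\
P_{k-1}F \ar[r] & R_kF
\end{tikzcd}
\]
which is also a pushout in $[\cC,\cD]^{(k)}$. If $F(1)$ is terminal, then $R_kF$ is $k$-homogeneous, that is, it is $k$-excisive and $P_{k-1}R_kF$ is terminal.
\end{cor}

\begin{proof}
Take $(m,n)=(k-1,0)$ and $E=P_kF$ in Proposition~\ref{prop:fracture}, and put $R_kF=QP_kF$. The square is a pushout by Theorem~\ref{thm:bicartesian}. Its right vertical map is a $P_{k-1}$-equivalence, so $P_{k-1}R_kF=P_0F$ is the constant functor with value $F(1)$.
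\end{proof}

\end{document}
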